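\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{question}[theorem]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tp}{\operatorname{ga\text{-}tp}}
\newcommand{\ind}{\trianglelefteq}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\un}{{\textstyle\bigcup}}

\begin{document}

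\title{Stable abstract elementary classes with $n$-existence are tame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grossberg and Kolesnikov proved that an abstract elementary class is
$\chi$-tame if, in every dimension, independent systems of models of size
$\chi$ have completions and these completions are unique.

We replace all the uniqueness assumptions by Galois stability in a single
cardinal $\lambda=\lambda^{\chi^{+\omega}}$. When completions exist, we show
that excellence is equivalent to this stability condition, to uniqueness of
independent squares below $\chi^{+\omega}$, and to tameness together with
uniqueness of independent squares of size $\chi$. The main step derives
$(\mu,n+1)$-uniqueness from $(\mu^+,n)$-uniqueness without the weak diamond.

Two families of examples show that $\chi^{+\omega}$ is optimal and that,
consistently, existence and uniqueness in boundedly many dimensions below
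$\chi^{+\omega}$ do not give tameness.
\end{abstract}

\maketitle

\section*{Introduction}

An abstract elementary class (AEC) is tame if its Galois types are determined
by their restrictions to small models. Grossberg and VanDieren isolated this
property in \cite{GV1} and used it in \cite{GV2} to transfer categoricity
upward. One way of proving tameness comes from Shelah's work \cite{Sh87b} on
excellent classes of atomic models. Take an $n$-dimensional cube of
independent models whose top model is missing. The \emph{$(\mu,n)$-existence
property} says that the top can be supplied when the models have size at most
$\mu$. The \emph{$(\mu,n)$-uniqueness property} says that any two tops can be
amalgamated over the rest of the cube. A class is \emph{$\chi$-excellent} if it
has both properties for $\mu=\chi$ and all $n$.

\begin{theorem}[Grossberg and Kolesnikov \cite{GK}]\label{t:GK}
An AEC that is $\chi$-excellent with respect to a weak forking notion is
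$\chi$-tame.
\end{theorem}

Later work has moved the hypotheses toward dimension two, at a price.
Lieberman, Rosick\'y and Vasey \cite{LRV1} derive tameness from a stable
independence relation, which presupposes uniqueness of independent squares in
\emph{all} cardinals. Shelah and Vasey \cite{SV} need uniqueness of squares
only in the cardinals $\chi^{+k}$, $k<\omega$. However, they work with
saturated models in a superstable-like setting, and they assume
$2^{\chi^{+k}}<2^{\chi^{+(k+1)}}$ for all $k$. As in \cite{Sh87b}, the cardinal
arithmetic provides the weak diamond, which is used to pass from
$(\mu^+,n)$-uniqueness to $(\mu,n+1)$-uniqueness. (For compact AECs they use
ultraproducts to avoid this assumption.) The recent preprint \cite{OAI} on
eventual categoricity handles finite systems in ZFC, but for classes that are
categorical in unboundedly many cardinals.

We keep the existence half of excellence and remove the uniqueness half. No
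cardinal arithmetic, saturation, superstability or categoricity is assumed. The
term \emph{cube notion} refers to the axioms for independent systems given in
Section~\ref{s:frame}.

\begin{theorem}\label{t:main}
Let $\K$ be an AEC, let $\chi\ge\LS(\K)$, and fix a cube notion with
$(\chi,n)$-existence for all $n<\omega$. The following are equivalent.
\begin{enumerate}
\item $\K$ is $\chi$-excellent.
\item $\K$ has $(\chi^{+k},2)$-uniqueness for every $k<\omega$.
\item For every $k<\omega$, $\K$ is Galois-stable in some infinite $\lambda$
with $\lambda^{\chi^{+k}}<2^\lambda$.
\item $\K$ is Galois-stable in every infinite $\lambda$ with
$\lambda^\chi=\lambda$.
\item $\K$ has $(\chi,2)$-uniqueness and is $(\chi,2^{\chi^{+k}})$-tame for
every $k<\omega$.
\item $\K$ has $(\chi,2)$-uniqueness and is $\chi$-tame.
\end{enumerate}
In particular, if $\K$ is Galois-stable in a single infinite cardinal
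$\lambda=\lambda^{\chi^{+\omega}}$, then $\K$ is $\chi$-tame.
\end{theorem}

The implication (1)$\Rightarrow$(6) is Theorem~\ref{t:GK}. The new content is
that each of (2)--(6) implies (1). In particular, Theorem~\ref{t:GK} has a
converse. Disjoint cubes form a cube notion in every AEC, so one special case
does not mention forking: \emph{an AEC with disjoint $n$-amalgamation in $\chi$
for all $n$ that is Galois-stable in $2^{\chi^{+\omega}}$ is $\chi$-tame.}

One would like to go further and derive tameness from two-dimensional
hypotheses below $\chi^{+\omega}$ alone. This cannot be done in ZFC, nor can
$\chi^{+\omega}$ be lowered.

\begin{theorem}\label{t:sharp}
There are AECs with L\"owenheim--Skolem number $\aleph_0$ and the following
properties for the notion of disjoint cube.
\begin{enumerate}
\item[(a)] For each $k<\omega$, there is a class with $(\aleph_0,n)$-existence
for all $n$ and $(\aleph_k,2)$-uniqueness that is not $\aleph_0$-tame.
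\item[(b)] If $2\le m<\omega$, $\kappa$ is infinite and
$2^\kappa=2^{\aleph_0}\ge\kappa^{+m}$, there is a class with
$(\kappa,m+1)$-existence and $(\kappa,m)$-uniqueness that is not
$(\kappa,\kappa^{+m})$-tame.
\end{enumerate}
\end{theorem}

The hypothesis of (b) holds for $\kappa=\aleph_\omega$ and all $m$ after adding
$\aleph_{\omega+\omega+1}$ Cohen reals to a model of GCH. Part (a) is a
simplified form of the example of Hart and Shelah \cite{HS}, whose failure of
tameness was found by Baldwin and Kolesnikov \cite{BK}.

Shelah and Vasey do not assume existence in higher dimensions, so
Theorem~\ref{t:main} does not contain their result. We do not decide whether
their result on saturated models holds in ZFC.

Several ingredients are borrowed. Sections~\ref{s:tame} and~\ref{s:up} adapt
arguments of \cite{Sh87b} and \cite{GK}; see also \cite{BKL} for disjoint
cubes. They are included because we need them under different hypotheses.
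Regarding independent cubes as a class ordered by independent cubes of the next
dimension follows \cite{SV} and \cite{LRV2}. For stable first-order theories,
Hrushovski \cite{Hr} showed that $4$-existence is equivalent to
$3$-uniqueness, and Theorem~\ref{t:down} is an analogue of this without
compactness. The examples in (b) combine the polygroupoids of Goodrick, Kim and
Kolesnikov \cite{GKK} with a covering argument of Kuratowski \cite{Ku}.

\section*{Galois types, stability and tameness}

We use the basic theory of AECs as presented in \cite{Shh}. Fix an AEC $\K$ and
a cardinal $\chi\ge\LS(\K)$. \emph{All models have cardinality at least
$\chi$.} We write $\prec$ for $\prec_{\K}$, and ``embedding'' means
$\K$-embedding.

Let $M\prec N,N'$, and let $\bar a\in N$ and $\bar a'\in N'$ be sequences of
the same length. Relate $(\bar a,M,N)$ to $(\bar a',M,N')$ if there are
embeddings $f$ of $N$ and $f'$ of $N'$ into a common model that agree on $M$
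and satisfy $f(\bar a)=f'(\bar a')$. The \emph{Galois type} $\tp(\bar a/M,N)$
is the class of $(\bar a,M,N)$ under the transitive closure of this relation.
Under amalgamation the relation is already transitive.

\begin{definition}
$\K$ is \emph{Galois-stable in $\lambda$} if there are at most $\lambda$ types
of single elements over each model of size $\lambda$. It is
\emph{$(\chi,\lambda)$-tame} if two types of single elements over a model $M$
of size $\lambda$ are equal whenever their restrictions to every $M_0\prec M$
of size $\chi$ are equal. It is \emph{$\chi$-tame} if this holds for all
$\lambda\ge\chi$.
\end{definition}

\begin{fact}[{\cite[II.1.16]{Shh}}]\label{f:univ}
Suppose that $\lambda\ge\LS(\K)$ and that $\K$ has amalgamation and is
Galois-stable in $\lambda$. Then every $M$ of size $\lambda$ has an extension
$U$ of size $\lambda$ into which every extension of $M$ of size $\lambda$
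embeds over $M$.
\end{fact}

\section{The framework of independent cubes}\label{s:frame}

Let $u$ be a finite set. A \emph{$u$-cube} is a family
$\bM=\langle M_s\mid s\subseteq u\rangle$ of models such that $M_s\prec M_t$
for $s\subseteq t$, and $M_s\cap M_t=M_{s\cap t}$ for all $s,t$. Its
\emph{dimension} is $|u|$, its \emph{top} is $M_u$, and its \emph{size} is the
size of its top. For disjoint $v,w\subseteq u$, the $v$-cube
$\langle M_{s\cup w}\mid s\subseteq v\rangle$ is a \emph{face} of $\bM$. Put
$\partial\bM=\langle M_s\mid s\subsetneq u\rangle$, and write
$\bM=(\partial\bM,M_u)$. Thus a cube of dimension one is a pair $(M,N)$ with
$M\prec N$. We write $s*$ for $s\cup\{*\}$, where $*$ is a new index, and
similarly $s\#$ and $s{*}\#$.

Given a class of cubes, called \emph{independent}, write $\bM\ind\bN$ if $\bM$
and $\bN$ are $u$-cubes and the family with $M_s$ at $s$ and $N_s$ at $s*$ is
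an independent cube. In that case $M_s=N_s\cap M_u$.

\begin{definition}\label{d:cube}
The class of independent cubes is a \emph{cube notion} if the following hold.
\begin{enumerate}
\item[(C1)] It is closed under isomorphisms, bijective changes of the index set
$u$, and faces. It contains all cubes of dimension at most one.
\item[(C2)] Suppose $\bM$ is independent, $M_s\prec N$ for all $s\subsetneq u$,
and $N\prec M_u$ or $M_u\prec N$. Then $(\partial\bM,N)$ is independent.
\item[(C3)] On independent $u$-cubes, $\ind$ is reflexive and transitive. If
$\bM\ind\bP$, $\bN\ind\bP$ and $M_u\subseteq N_u$, then $\bM\ind\bN$. The union
of a $\ind$-increasing chain is independent and is its least upper bound under
$\ind$.
\item[(C4)] If $\bN$ is independent and $A\subseteq N_u$, then there is
$\bM\ind\bN$ of size at most $|A|+\chi$ with $A\subseteq M_u$.
\end{enumerate}
\end{definition}

Axioms (C3) and (C4) are the AEC axioms for the relation $\ind$. By (C1),
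$(M,N)\ind(M',N')$ is equivalent to $(M,M')\ind(N,N')$. We call this
\emph{symmetry}.

\begin{definition}
Let $u\ne\emptyset$. A \emph{$u$-boundary} is a family
$\bB=\langle B_s\mid s\subsetneq u\rangle$ such that $B_s\cap B_t=B_{s\cap t}$
and $\langle B_s\mid s\subseteq v\rangle$ is an independent cube for each
$v\subsetneq u$. Its dimension is $|u|$, and its size is the size of
$\un\bB=\bigcup_sB_s$. A \emph{completion} of $\bB$ is a model $N$ such that
$(\bB,N)$ is an independent cube. Two completions are \emph{equivalent} if they
have embeddings into a common model that agree on $\un\bB$.
\begin{enumerate}
\item $\K$ has \emph{$(\mu,n)$-existence} if every boundary of dimension at
most $n$ and size at most $\mu$ has a completion.
\item $\K$ has \emph{$(\mu,n)$-uniqueness} if any two completions of size at
most $\mu$ of a boundary of dimension at most $n$ are equivalent.
\item $\K$ is \emph{$\chi$-excellent} if it has $(\chi,n)$-existence and
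$(\chi,n)$-uniqueness for all $n$.
\end{enumerate}
\end{definition}

Our uniqueness is called \emph{weak} uniqueness in \cite{GK}.

\begin{remark}\label{r:rename}
We use the following observations without comment. By (C2), a completion can be
shrunk to the size of its boundary. By (C1), its elements outside $\un\bB$ can
be replaced by \emph{fresh} ones, meaning elements of no set under discussion.
Uniqueness applies to isomorphic boundaries as well. That is, if a bijection
$f\colon\un\bB\to\un\bB'$ maps each $B_s$ isomorphically onto $B'_s$, then
uniqueness gives embeddings $h,h'$ of the two completions into a common model
with $h=h'\circ f$ on $\un\bB$.
\end{remark}

We now check that forking gives a cube notion. Let $A\perp_CB$ be a relation
between subsets of a model $N$. Consider these conditions.
\begin{enumerate}
\item[(F1)] It is preserved and reflected by embeddings of $N$. It is symmetric
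and monotone in $A$ and $B$, and $A\perp_CC$ always holds.
\item[(F2)] If $C\subseteq D$, then $A\perp_CB\cup D$ if and only if
$A\perp_CD$ and $A\perp_DB$.
\item[(F3)] If $C\prec N$ and $A\perp_CB$, then $A\cap B\subseteq C$.
\item[(F4)] If $A\perp_CB_i$ along an increasing chain, then
$A\perp_C\bigcup_iB_i$.
\item[(F5)] For each $B\subseteq N$ there are at most $\chi$ finitary functions
on $N$ such that $X\perp_{X\cap B}B$ whenever $X$ is closed under them.
\end{enumerate}
These correspond to the axioms for weak forking in \cite{GK}, with extension
omitted. In \cite{GK} the relation is only given on amalgamation bases, and a
generalized symmetry axiom is added. Definition~\ref{d:cube} isolates the
properties of stable systems on which the stepping-up argument there relies.
When the relation is given on all sets, these properties can be proved.

For a nonempty downward closed $I\subseteq\mathcal P(u)$, put
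$M_I=\bigcup_{s\in I}M_s$. Call $\bM$ \emph{stable} if
$M_I\perp_{M_{I\cap J}}M_J$ for all such $I$ and $J$.

\begin{proposition}\label{p:fork}
Under {\rm(F1)--(F5)}, the stable cubes form a cube notion.
\end{proposition}

\begin{proof}
We begin with a standard criterion (compare \cite[XII.2]{Shc}). Let
$\langle M_s\mid s\subseteq u\rangle$ be a $\prec$-increasing family, and put
$M_{<s}=\bigcup_{t\subsetneq s}M_t$. List $\mathcal P(u)$ in an order extending
inclusion. Suppose that $M_s\perp_{M_{<s}}M_D$ for each $s\ne\emptyset$, where
$D$ is the set of indices listed before $s$. We claim that the family is a
stable cube.

Assume stability for $I,J\subseteq D$, and let $I,J\subseteq D\cup\{s\}$. If
$s\in I\setminus J$, then $M_s\perp_{M_{I\setminus\{s\}}}M_J$ by (F2), and
$M_{I\setminus\{s\}}\perp_{M_{I\cap J}}M_J$ by assumption. So
$M_I\perp_{M_{I\cap J}}M_J$ by (F2). If $s\in I\cap J$, apply this case to $I$
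and $J\setminus\{s\}$, and then move $M_s$ into the base by (F2). This proves
stability by induction. The condition on intersections follows from (F3).

Next, suppose that $\bM$ and $\bN$ are $\prec$-increasing families with
$M_s\prec N_s$ for all $s$. We claim that
\begin{equation}\label{e:char}
\bM\ind\bN\iff\bN\text{ is a stable cube and }M_u\perp_{M_I}N_I
\text{ for all }I.
\end{equation}
The forward direction is immediate. Assume the right side. From
$M_I\perp_{M_{I\cap J}}N_{I\cap J}$ and $M_I\perp_{N_{I\cap J}}N_J$ we get
\begin{equation}\label{e:mixed}
M_I\perp_{M_{I\cap J}}N_J,
\end{equation}
so $\bM$ is stable. Apply the criterion, listing the $M_s$ before the $N_s$.
The condition for $N_\emptyset$ is the case $I=\{\emptyset\}$ of the
assumption. For $s\neq\emptyset$, let $I$ index the models $N_t$ listed before
$N_s$. Stability of $\bN$ gives $N_s\perp_{M_s\cup N_{<s}}N_I$, and the
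assumption for $I\cup\{s\}$ gives $N_s\perp_{M_s\cup N_I}M_u$. Hence
$N_s\perp_{M_s\cup N_{<s}}M_u\cup N_I$, as required.

Axioms (C1) and (C2) follow from the definition and (F1). The first two
sentences of (C3) follow from \eqref{e:char}, (F1) and (F2). Let $\bM^\delta$
be the union of a chain $\langle\bM^i\mid i<\delta\rangle$. By \eqref{e:mixed}
and (F4),
\[
M^i_I\perp_{M^i_{I\cap J}}M^\delta_J\qquad\text{for all }i<\delta .
\]
Enlarging the base to $M^\delta_{I\cap J}$ and applying (F4) on the left shows
that $\bM^\delta$ is stable. The case $I=\mathcal P(u)$ of the display gives
$\bM^i\ind\bM^\delta$. If $\bN$ is an upper bound of the chain, then
$M^i_u\perp_{M^\delta_I}N_I$ for all $i$, so $\bM^\delta\ind\bN$ by (F4).

For (C4), add $\chi$ elements of $N_\emptyset$ to $A$. Close the result under
the functions of (F5) for every $N_I$, and under Skolem functions for every
$N_s$ given by Shelah's presentation theorem. If $X$ is the closure, then
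$\langle N_s\cap X\mid s\subseteq u\rangle\ind\bN$ by \eqref{e:char}.
\end{proof}

\begin{examples}\label{x:notions}
(1) Nonforking in a simple first-order theory $T$ satisfies (F1)--(F5) for
$\chi\ge|T|$.

(2) In any AEC, the relation $A\cap B\subseteq C$ satisfies (F1)--(F5), and
every cube is stable for it. We call this the notion of \emph{disjoint cube}.
\end{examples}

From now on a cube notion is fixed. Write $\bM\cap X$ for
$\langle M_s\cap X\mid s\subseteq u\rangle$, and call a set $X$ \emph{closed
for $\bM$} if $\bM\cap X\ind\bM$.

\begin{lemma}\label{l:closed}
Fix finitely many independent cubes, and call $X$ closed if it is closed for
each of them.
\begin{enumerate}
\item If $X\subseteq X'$ are closed and $\bM$ is one of the cubes, then
$\bM\cap X\ind\bM\cap X'$.
\item The union of an increasing chain of closed sets is closed.
\item Every set $A$ is contained in a closed set of size at most $|A|+\chi$.
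\end{enumerate}
Hence, if $\lambda>\chi$ and the cubes have size at most $\lambda$, they are
covered by an increasing continuous chain $\langle X_i\mid i<\lambda\rangle$ of
closed sets with $|X_i|\le\chi+|i|$.
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from (C3). For (3), let $X_0=A$. Given $X_k$, use (C4)
to choose, for each of the cubes $\bM$, a cube $\bM^k\ind\bM$ of size at most
$|A|+\chi$ whose top contains the part of $X_k$ that lies in the top of $\bM$.
Let $X_{k+1}$ be the union of $X_k$ and these tops, and let $X=\bigcup_kX_k$.
By (C3) the $\bM^k$ form a $\ind$-chain. Its union is $\bM\cap X$, so
$\bM\cap X\ind\bM$.
\end{proof}

\section{Tameness from uniqueness of squares}\label{s:tame}

In this section we assume $(\mu,n)$-existence for all $\mu$ and $n$.
Theorem~\ref{t:ex}, whose proof uses only Section~\ref{s:frame}, reduces this
assumption to the case $\mu=\chi$. Existence in dimension two implies
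amalgamation.

\begin{theorem}\label{t:tame}
\leavevmode
\begin{enumerate}
\item If $\K$ has $(\lambda,2)$-uniqueness, then it is $(\chi,\lambda)$-tame.
The same holds for types of sequences of length at most $\chi$.
\item If $\K$ has $(\chi,2)$-uniqueness, is $(\chi,\lambda)$-tame, and
$\lambda^\chi=\lambda$, then it is Galois-stable in $\lambda$.
\end{enumerate}
\end{theorem}

The next lemma enlarges the top of one face of an independent cube.

\begin{lemma}\label{l:ext}
Let $\bM\ind\bN$ be $u$-cubes of size at most $\mu$, where $u\neq\emptyset$.
Let $P$ be a model of size at most $\mu$ with
$P\cap\un\partial\bN=\un\partial\bM$, and let $f\colon M_u\to P$ be an
embedding that fixes $\un\partial\bM$ pointwise. Then there are $Q$ of size at
most $\mu$ and an embedding $g\colon N_u\to Q$ such that $g$ extends $f$, $g$
fixes $\un\partial\bN$ pointwise, and
$(\partial\bM,P)\ind(\partial\bN,Q)$.
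\end{lemma}

\begin{proof}
The union of $f$ and the identity on $\un\partial\bN$ is injective. Extend it
to $N_u$ using fresh elements. Replacing $\bN$ by its image, we may assume that
$f$ is an inclusion and $P\cap N_u=M_u$.

Define a family on the proper subsets of $u\cup\{*,\#\}$ as follows. For
$s\subseteq u$, put $M_s$ at $s$ and $N_s$ at $s*$. For $s\subsetneq u$, put
$M_s$ at $s\#$ and $N_s$ at $s{*}\#$. Put $P$ at $u\#$. Since $P\cap N_u=M_u$,
the intersections are correct. The cube below $u*$ is independent by
hypothesis. The cube below $u\#$ is independent by reflexivity and (C2). For
$s\subsetneq u$, the cube below $s{*}\#$ is independent by reflexivity.

So the family is a boundary. Let $Q$ be a completion of size at most $\mu$. The
face formed by the indices containing $\#$ shows that
$(\partial\bM,P)\ind(\partial\bN,Q)$. Let $g$ be the inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tame}]
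(1) Let $M\prec N,N'$ have size $\lambda$, and suppose that $\bar a\in N$ and
$\bar a'\in N'$ have the same type over every submodel of $M$ of size $\chi$.
Choose $X$ of size $\chi$ that contains $\bar a\bar a'$ and is closed for
$(M,N)$ and $(M,N')$. Put $M_0=M\cap X$. There are $P$ of size $\chi$ with
$P\cap M=M_0$, and embeddings $f\colon N\cap X\to P$ and
$f'\colon N'\cap X\to P$ over $M_0$, such that $f(\bar a)=f'(\bar a')$.

By Lemma~\ref{l:ext}, these extend to $g\colon N\to Q$ and $g'\colon N'\to Q'$
over $M$, with $(M_0,P)\ind(M,Q)$ and $(M_0,P)\ind(M,Q')$. By
$(\lambda,2)$-uniqueness, $Q$ and $Q'$ can be amalgamated over $M\cup P$. As
$g(\bar a)=g'(\bar a')\in P$, the two types over $M$ are equal.

(2) Let $M$ have size $\lambda$. For each type $p=\tp(a/M,N)$ choose
$(M_0,N_0)\ind(M,N)$ of size $\chi$ with $a\in N_0$. There are at most
$\lambda^\chi\cdot2^\chi=\lambda$ possibilities for $M_0$ together with the
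isomorphism type of $(N_0,a)$ over $M_0$. We show that these data determine
$p$.

Suppose $p'=\tp(a'/M,N')$ has the same data, with
$\varphi\colon(N_0,a)\cong(N_0',a')$ over $M_0$. Given $M_1\prec M$ of size
$\chi$, choose $X\supseteq M_1\cup N_0\cup N_0'$ of size $\chi$, closed for
$(M,N)$ and $(M,N')$. By (C3),
\[
(M_0,N_0)\ind(M\cap X,N\cap X)\quad\text{and}\quad
(M_0,N'_0)\ind(M\cap X,N'\cap X).
\]
The map $\varphi\cup\id_{M\cap X}$ is an isomorphism between the boundaries of
these squares. By $(\chi,2)$-uniqueness, $p$ and $p'$ agree over $M\cap X$, and
hence over $M_1$. By tameness, $p=p'$.
\end{proof}

\section{Stepping up}\label{s:up}

For the rest of Sections~\ref{s:up} and~\ref{s:down}, assume
$(\chi,n)$-existence for all $n$. We prove two transfer theorems. It is
important that the first one uses no uniqueness.

\begin{theorem}\label{t:ex}
$\K$ has $(\lambda,n)$-existence for all $\lambda\ge\chi$ and all $n$.
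\end{theorem}

\begin{theorem}\label{t:up}
Let $\lambda>\chi$. If $\K$ has $(\mu,n+1)$-uniqueness whenever
$\chi\le\mu<\lambda$, then it has $(\lambda,n)$-uniqueness.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:ex}]
We use induction on $\lambda$, for all $n$ at once. Let $\lambda>\chi$, and let
$\bB$ be a $u$-boundary of size at most $\lambda$. Apply Lemma~\ref{l:closed}
to the cubes $\langle B_s\mid s\subseteq v\rangle$ for $v\subsetneq u$. This
gives a chain $\langle X_i\mid i<\lambda\rangle$. Put $\bB^i=\bB\cap X_i$.

We build a $\ind$-increasing continuous chain of independent cubes
$(\bB^i,N_i)$ of size at most $\chi+|i|$, with $N_i\cap\un\bB=\un\bB^i$. The
first exists by hypothesis, and at limits we take unions. Given $N_i$, put the
cube $(\bB^i,N_i)$ at the subsets of $u$, and put $B^{i+1}_s$ at $s*$ for
$s\subsetneq u$. By Lemma~\ref{l:closed}(1) and the condition on
$N_i\cap\un\bB$, this is a boundary. Its size is less than $\lambda$, so it has
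a completion $N_{i+1}$, whose new elements we take to be fresh. Finally,
$\bigcup_iN_i$ is a completion of $\bB$ by (C3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
Let $N$ and $N'$ be completions of size at most $\lambda$ of a $u$-boundary
$\bB$, where $|u|\le n$. Apply Lemma~\ref{l:closed} to $(\bB,N)$ and
$(\bB,N')$, and put $\bB^i=\bB\cap X_i$. We build increasing continuous chains
of models $P_i$ and of embeddings
\[
f_i\colon N\cap X_i\to P_i,\qquad f_i'\colon N'\cap X_i\to P_i .
\]
We require that $P_i$ has size at most $\chi+|i|$, that
$P_i\cap\un\bB=\un\bB^i$, and that $f_i$ and $f'_i$ fix $\un\bB^i$ pointwise.

For $i=0$ use $(\chi,n)$-uniqueness, and at limits take unions. At a successor
step, Lemma~\ref{l:ext} extends $f_i$ and $f_i'$ to embeddings
$g\colon N\cap X_{i+1}\to Q$ and $g'\colon N'\cap X_{i+1}\to Q'$ over
$\un\bB^{i+1}$, where
\[
(\bB^i,P_i)\ind(\bB^{i+1},Q)\quad\text{and}\quad
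(\bB^i,P_i)\ind(\bB^{i+1},Q').
\]
So $Q$ and $Q'$ are completions of size less than $\lambda$ of the same
boundary of dimension $|u|+1$. Amalgamate them over $P_i\cup\un\bB^{i+1}$ in a
model $P_{i+1}$ of the right size whose other elements are fresh. Composing $g$
and $g'$ with the amalgamating maps gives $f_{i+1}$ and $f'_{i+1}$. The maps
$\bigcup_if_i$ and $\bigcup_if'_i$ show that $N$ and $N'$ are equivalent.
\end{proof}

\section{Stepping down}\label{s:down}

Theorem~\ref{t:main} will follow from the next two results.

\begin{theorem}\label{t:count}
Let $\mu\ge\chi$. If $\K$ is Galois-stable in an infinite $\lambda$ with
$\lambda^\mu<2^\lambda$, then it has $(\mu,2)$-uniqueness.
\end{theorem}

\begin{theorem}\label{t:down}
Let $\mu\ge\chi$ and $n\ge2$. If $\K$ has $(\mu^+,n)$-uniqueness, then it has
$(\mu,n+1)$-uniqueness.
\end{theorem}

Here is the idea. Regard a boundary of dimension $n+1$ as an $n$-cube $\bY$
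together with an extension $\bC$ of $\partial\bY$. Suppose it has completions
$Z^0$ and $Z^1$. We attach a long independent sequence of copies of $\bC$ to
$\bY$, and complete each copy by $Z^0$ or by $Z^1$ as we please. Existence in
dimension $n+2$ lets us do this so that the resulting $n$-boundary does not
depend on our choices.

For $n=1$ this gives too many types, as in the familiar first-order argument
for the independence property. For $n\ge2$ we compare just two sequences of
choices, one constant and one alternating. The constant choice makes the copies
of $\bC$ part of a Morley sequence, so almost all of them have the same type
over any given small model. Over the top of $\bY$ in the alternating
completion, this is possible only if $Z^0$ and $Z^1$ are equivalent. This
convergence takes the place of the weak diamond.

\begin{lemma}\label{l:mix}
Let $u\ne\emptyset$, and let $\bY=(\partial\bY,Y)$, $(\bC,Z^0)$ and $(\bC,Z^1)$
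be $u$-cubes of size at most $\mu$ with $\bY\ind(\bC,Z^\ell)$ for $\ell=0,1$.
Let $\lambda\ge\mu$. Then there are $u$-boundaries $\bB^\alpha$
$(\alpha\le\lambda)$ and maps $j_\alpha\colon\un\bC\to\un\bB^{\alpha+1}$
$(\alpha<\lambda)$ with the following property. For every
$\eta\in{}^\lambda2$ there are models $Q^\eta_\alpha$ and embeddings
$j^\eta_\alpha\colon Z^{\eta(\alpha)}\to Q^\eta_{\alpha+1}$ such that:
\begin{enumerate}
\item $\langle(\bB^\alpha,Q^\eta_\alpha)\mid\alpha\le\lambda\rangle$ is a
$\ind$-increasing continuous chain that starts at $\bY$, and $Q^\eta_\alpha$
has size at most $\mu+|\alpha|$;
\item $j^\eta_\alpha$ extends both $j_\alpha$ and $\id_Y$;
\item $\bigl(Y,j^\eta_\alpha(Z^{\eta(\alpha)})\bigr)\ind
(Q^\eta_\alpha,Q^\eta_{\alpha+1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$, for all $\eta$ at once, and take unions at
limits. Suppose stage $\alpha$ is complete. Let $j_\alpha$ be an injection on
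$\un\bC$ that fixes $\un\partial\bY$ pointwise and sends all other elements to
fresh ones. Since $Y\cap\un\bC=\un\partial\bY$, we can extend
$j_\alpha\cup\id_Y$ to an injection $j^\eta_\alpha$ on $Z^{\eta(\alpha)}$,
again using fresh elements. Give its image the induced structure.

For each $\eta$ we build a cube indexed by $u\cup\{*,\#\}$. Place
\begin{itemize}
\item the cube $\bY$ at the indices $s\subseteq u$,
\item the cube $(\bB^\alpha,Q^\eta_\alpha)$ at the indices $s*$, and
\item the image of $(\bC,Z^{\eta(\alpha)})$ under $j^\eta_\alpha$ at the
indices $s\#$.
\end{itemize}
The cubes below $u*$ and $u\#$ are independent, and their tops meet in $Y$.
Only the models at $u*$ and $u\#$ depend on $\eta$.

Now fill in the indices $s{*}\#$ by induction on $|s|$. The models at the
proper subsets of $s{*}\#$ form a boundary: the cubes below $s*$ and $s\#$ are
faces of independent cubes, and the other maximal ones were made independent at
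earlier steps. By Theorem~\ref{t:ex}, choose a completion of size at most
$\mu+|\alpha|$ whose new elements are fresh. Freshness keeps all intersections
correct. For $s\subsetneq u$ the boundary in question does not depend on
$\eta$, so we make a single choice for all $\eta$ and call it
$B^{\alpha+1}_s$. For $s=u$ we call the completion $Q^\eta_{\alpha+1}$.

The resulting cube is independent. Its face of indices containing $*$ gives
(1), and its face of indices containing $u$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Note that $\lambda^\mu<2^\lambda$ implies $\lambda>\mu$. Uniqueness in
dimension one is amalgamation. In dimension two, we are given
$(Y_\emptyset,Y)\ind(C,Z^\ell)$ of size at most $\mu$ for $\ell=0,1$, and we
must amalgamate $Z^0$ and $Z^1$ over $Y\cup C$. If $C=Y_\emptyset$, this is
ordinary amalgamation. So assume $C\ne Y_\emptyset$.

Apply Lemma~\ref{l:mix} with $|u|=1$. The boundary $\bB^\lambda$ is a single
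model $B$. It has size $\lambda$, since by (3) the sets
$j_\alpha(C\setminus Y_\emptyset)$ are pairwise disjoint. By
Fact~\ref{f:univ}, there are a model $U$ of size $\lambda$ and embeddings
$e_\eta\colon Q^\eta_\lambda\to U$ over $B$ for all $\eta\in{}^\lambda2$. (This
way of counting long types is also used in \cite{Bo}.)

There are at most $\lambda^\mu<2^\lambda$ maps from $Y$ to $U$. So there are
$\eta\ne\nu$ such that $e_\eta$ and $e_\nu$ agree on $Y$. Choose $\alpha$ with
$\eta(\alpha)\ne\nu(\alpha)$. Then $e_\eta\circ j^\eta_\alpha$ and
$e_\nu\circ j^\nu_\alpha$ embed the two completions into $U$. They agree on
$Y$, and on $C$ both are equal to $j_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:down}]
The hypothesis already covers dimensions at most $n$. Two completions of size
at most $\mu$ of a boundary of dimension $n+1$ are exactly the data of
Lemma~\ref{l:mix} with $|u|=n$. We must amalgamate $Z^0$ and $Z^1$ over
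$Y\cup\un\bC$.

Apply the lemma with $\lambda=\mu^+$. Let $\eta$ be constantly $0$, and let
$\nu$ take each of the values $0$ and $1$ unboundedly often. Write
$Q_\alpha=Q^\eta_\alpha$, $Q=Q^\eta_\lambda$ and
$W_\alpha=j^\eta_\alpha(Z^0)$. Both $Q$ and $Q^\nu_\lambda$ are completions of
$\bB^\lambda$. By $(\mu^+,n)$-uniqueness, there are $R\succ Q$ and an embedding
$g\colon Q^\nu_\lambda\to R$ that fixes $\un\bB^\lambda$ pointwise.

\emph{Step 1: a small base for $g(Y)$.} Using Lemma~\ref{l:closed}, choose sets
$X_k$ of size at most $\mu$ that are closed for $(Q,R)$, and strictly
increasing ordinals $\gamma_k<\mu^+$, such that
\[
g(Y)\subseteq X_0,\qquad X_k\cap Q\subseteq Q_{\gamma_k},\qquad
X_k\cup Q_{\gamma_k}\subseteq X_{k+1}.
\]
Put $X=\bigcup_{k<\omega}X_k$, $\gamma=\sup_k\gamma_k$ and $R_0=R\cap X$. Then
$X$ is closed, $Q\cap X=Q_\gamma$, and $g(Y)\subseteq R_0$. By symmetry,
\begin{equation}\label{e:base}
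(Q_\gamma,Q)\ind(R_0,R).
\end{equation}

\emph{Step 2: independence from $R_0$.} Let $\gamma\le\alpha<\mu^+$. By
reflexivity and (C2), $(Y,Q_\gamma)\ind(Y,Q_\alpha)$. By Lemma~\ref{l:mix}(3)
and symmetry, $(Y,Q_\alpha)\ind(W_\alpha,Q_{\alpha+1})$. Transitivity, (C2) and
symmetry now give $(Y,W_\alpha)\ind(Q_\gamma,Q)$. Together with \eqref{e:base},
this yields
\begin{equation}\label{e:free}
(Y,W_\alpha)\ind(R_0,R).
\end{equation}

\emph{Step 3: comparing two stages.} Choose $\alpha,\beta\ge\gamma$ with
$\nu(\alpha)=0$ and $\nu(\beta)=1$. Let $R_1\prec R$ have size at most $\mu$
and contain
\[
R_0\cup W_\alpha\cup W_\beta\cup g(j^\nu_\alpha(Z^0))\cup g(j^\nu_\beta(Z^1)).
\]
By \eqref{e:free} and (C2), we have $(Y,W_\alpha)\ind(R_0,R_1)$ and
$(Y,W_\beta)\ind(R_0,R_1)$. The union of $\id_{R_0}$ and
$j^\eta_\beta\circ(j^\eta_\alpha)^{-1}$ is an isomorphism between the
boundaries of these two squares. Since $n\ge2$, the hypothesis includes
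$(\mu,2)$-uniqueness. So there are embeddings $h_0,h_1$ of $R_1$ into a common
model such that
\[
h_0\restriction R_0=h_1\restriction R_0\qquad\text{and}\qquad
h_0\circ j^\eta_\alpha=h_1\circ j^\eta_\beta .
\]
Consider the embeddings $h_0\circ g\circ j^\nu_\alpha$ of $Z^0$ and
$h_1\circ g\circ j^\nu_\beta$ of $Z^1$. They send $y\in Y$ to $h_0(g(y))$ and
$h_1(g(y))$, which are equal because $g(y)\in R_0$. They send $c\in\un\bC$ to
$h_0(j_\alpha(c))$ and $h_1(j_\beta(c))$, which are equal by the second
identity. Hence $Z^0$ and $Z^1$ are equivalent.
\end{proof}

Applying Theorems~\ref{t:up} and~\ref{t:down} $k$ times each gives an exact
correspondence between cardinality and dimension.

\begin{corollary}\label{c:level}
For each $k<\omega$, $(\chi^{+k},2)$-uniqueness is equivalent to
$(\chi,k+2)$-uniqueness.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:ex}, the results of Section~\ref{s:tame} apply. Assume (1).
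By Theorem~\ref{t:up} and induction on $\lambda$, we have
$(\lambda,n)$-uniqueness for all $\lambda$ and $n$. So (6) holds by
Theorem~\ref{t:tame}(1).

Clearly (6) implies (5), and (6) implies (4) by Theorem~\ref{t:tame}(2). The
cardinal $\lambda=2^{\chi^{+k}}$ satisfies
$\lambda^\chi=\lambda^{\chi^{+k}}=\lambda<2^\lambda$. So (4) implies (3), and
(5) implies (3) by Theorem~\ref{t:tame}(2). Finally, (3) implies (2) by
Theorem~\ref{t:count}, and (2) implies (1) by Corollary~\ref{c:level}.
\end{proof}

\begin{corollary}
If $\K$ is categorical in some cardinal above $\theta=2^{\chi^{+\omega}}$, then
it is $\chi$-excellent and $\chi$-tame.
\end{corollary}

\begin{proof}
It suffices to prove stability in $\theta$. Let $M$ have size $\theta$. We may
assume that $M$ is not maximal. The models that embed into some extension of
$M$ form an AEC with amalgamation and joint embedding. It has no maximal
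models, since existence in dimension two gives disjoint amalgams. By
\cite[Claim~1.7]{Sh394}, such a class is Galois-stable in every cardinal that
is at least its L\"owenheim--Skolem number and is below a categoricity
cardinal. So there are at most $\theta$ types over $M$.
\end{proof}

\section{Two families of examples}

We prove Theorem~\ref{t:sharp}. Here $\chi=\aleph_0$, and we use the notion of
disjoint cube. In both families, a structure consists of \emph{points} and
\emph{tokens}. Each token has a \emph{base}, which is a set of $m$ points, and
every set of $m$ points is the base of at least one token. A \emph{frame over}
a set $w$ of $m+1$ points is a family $\langle t_p\mid p\in w\rangle$ in which
$t_p$ is a token with base $w\setminus\{p\}$.

\subsection{Finitely many successors do not suffice}

Fix $m\ge3$. The structures carry a relation $R$ on frames. A
\emph{presentation} of such a structure consists of a function $c$ from sets of
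$m+1$ points to $\F$ and, for each token $t$, a finite set $d_t$ of points
outside its base. We require, for every frame over $w$, that
\[
R(\langle t_p\mid p\in w\rangle)\iff
c(w)+|\{p\in w\mid p\in d_{t_p}\}|\equiv1\pmod2 .
\]
Let $\K$ be the class of structures that have a presentation.

Suppose $t$ and $t'$ have the same base $v$. Then $d_t\triangle d_{t'}$ is the
set of $p$ such that exchanging $t$ for $t'$ changes the truth value of $R$ on
the frames over $v\cup\{p\}$. So this set does not depend on the presentation.
Let $M\prec N$ mean that $M$ is a substructure of $N$ and contains these sets,
computed in $N$, for all $t,t'\in M$ with the same base. Any choice of one
\emph{reference token} for each base determines a unique presentation in which
the reference tokens have $d_t=\emptyset$. It follows easily that $\K$ is an
AEC with $\LS(\K)=\aleph_0$.

Let $\bB$ be a countable boundary of dimension $n$, indexed by the proper
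subsets of $n$. Call a set of points \emph{old} if it lies in some $B_s$, and
\emph{new} otherwise. Each old base lies in a least $B_s$, and we choose its
reference token there. The resulting presentations of the $B_s$ agree on
overlaps.

\emph{Existence for all $n$.} Extend $c$ by $0$ on new sets, and add one token
with $d_t=\emptyset$ for each new base. This gives a completion.

\emph{Uniqueness for $n\le m-1$.} Let $N$ and $N'$ be countable completions
with $N\cap N'=\un\bB$. After adding points and tokens, we may assume that they
have the same points and that their common tokens are those of $\un\bB$. List
the points in order type at most $\omega$. Take presentations $(c,d)$ of $N$
and $(c',d')$ of $N'$ that extend those of the $B_s$. Then $c$ and $c'$ agree
on old sets.

A new set $w$ of $m+1$ points contains, for each $i<n$, a point outside
$B_{n\setminus\{i\}}$. So it has a new subset with at most $n$ elements. Hence
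$w\setminus\{p\}$ is new for at least $m+1-n\ge2$ points $p\in w$. Let $p(w)$
be such a point that is not the last point of $w$. For a base $v$, put
\[
e_v=\{p(w)\mid w\text{ is new},\ w\setminus\{p(w)\}=v,\ c(w)\ne c'(w)\}.
\]
This set is finite, since its elements precede the last point of $v$. It is
empty if $v$ is old. Replace $d'_t$ by $d'_t\triangle e_v$, where $v$ is the
base of $t$, and replace $c'$ by $c$. The result is another presentation of
$N'$, and it agrees with $(c,d)$ on the tokens of $\un\bB$. The union of the
two presentations defines a common extension of $N$ and $N'$.

\emph{Failure of uniqueness for $n=m+1$.} Take a countably infinite set of
points and further points $p_0,\dots,p_m$. For $s\subsetneq n$, let $B_s$
contain the former and the $p_i$ with $i\in s$, with one token for each base
and with $R$ empty. The frame over $\{p_0,\dots,p_m\}$ lies in $\un\bB$. It
satisfies $R$ in one completion and not in another, and these completions are
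not equivalent.

By Corollary~\ref{c:level}, $\K$ has $(\aleph_{m-3},2)$-uniqueness. It is not
$\aleph_0$-excellent, so by Theorem~\ref{t:main} it is not $\aleph_0$-tame.
This proves Theorem~\ref{t:sharp}(a).

\subsection{Boundedly many dimensions do not suffice}

Fix $m\ge2$ and $\kappa$ with $2^\kappa=2^{\aleph_0}\ge\kappa^{+m}$. Let
\[
\Omega=\kappa^{+1}\times\dots\times\kappa^{+m}.
\]
A \emph{hyperplane} is a subset of $\Omega$ obtained by fixing one coordinate.
A \emph{line in direction $i$} is obtained by fixing all coordinates except the
$i$th. A function into $\F$ is \emph{small} if its support has size at most
$\kappa$. By Hausdorff's formula, $|\Omega|^\kappa=2^{\aleph_0}$.

Each point $p$ of a structure now has a \emph{domain} $D_p$, which is $\Omega$
or a hyperplane. Put $D_v=\bigcap_{p\in v}D_p$. Each frame over $w$ has a
\emph{label}, which is a small function on $D_w$. Each pair of tokens with the
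same base $v$ also has a label, which is a small function on $D_v$. There are
at most $2^{\aleph_0}$ possible domains and labels, so all this can be coded by
countably many relations.

A \emph{potential} assigns to each token $t$ with base $v$ a function
$h_t\colon D_v\to\F$, in such a way that every label is the sum of the
restrictions of the $h_t$ for the tokens involved. The potential is
\emph{small} if every $h_t$ is small. Let $\K$ be the class of structures that
have a potential, ordered by substructure. For each $x\in\Omega$, the values
$h_t(x)$ must solve a system of linear equations over $\F$, and such a system
is solvable if its finite subsystems are. So $\K$ is closed under unions of
chains, and it is an AEC with $\LS(\K)=\aleph_0$. Every assignment of small
functions to tokens is a potential for exactly one labelling, and so defines a
member of $\K$.

\begin{lemma}\label{l:pot}
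Let $N\in\K$ have at most $\kappa$ points. Let $M_1,\dots,M_n\prec N$, where
$0\le n\le m$, and suppose that every $M_i\cap M_j$ is in $\K$. Let $g$ be
defined on the tokens of $\bigcup_iM_i$ and restrict to a small potential on
each $M_i$. Then $g$ extends to a small potential of $N$.
\end{lemma}

\begin{proof}
For $x\in\Omega$, let $\Delta_x$ be the full simplex on the points $p\in N$
with $x\in D_p$. Let $\Sigma_x\subseteq\Delta_x$ be the union of the $n$ full
simplices spanned by those points that lie in $M_1,\dots,M_n$ respectively.
Call a family of functions $z_v\colon D_v\to\F$, indexed by the bases, a
\emph{cocycle} if $v\mapsto z_v(x)$ is an $(m-1)$-cocycle on $\Delta_x$ for
every $x$. If we add $z_v$ to $h_t$ for every token $t$ with base $v$, a
potential remains a potential.

Let $h$ be any potential of $N$. For a base $v$ contained in some $M_i$, put
$z_v=g_t+h_t$, where $t\in\bigcup_iM_i$ has base $v$. This does not depend on
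the choice of $t$ within one $M_i$, because $g$ and $h$ are both potentials
there. It does not depend on $i$, because a base contained in $M_i\cap M_j$ has
a token there. For each $x$, the map $v\mapsto z_v(x)$ is an $(m-1)$-cocycle on
$\Sigma_x$.

By induction on $n\geq1$ and the Mayer--Vietoris sequence, a union of $n$ full
simplices has no reduced cohomology in degrees $\ge n-1$. Since $n\le m$, our
cocycle on $\Sigma_x$ is a coboundary, and so it extends to a cocycle on
$\Delta_x$. Adding the extended cocycle to $h$, we may assume that $h$ extends
$g$.

Now choose a token $t(v)$ for each base $v$, taking it in $\bigcup_iM_i$ when
possible. Let $S$ be the union of the supports of the functions $g_{t(v)}$ and
of the labels of the frames made of chosen tokens. Then $|S|\le\kappa$. Let
$z'_v$ be equal to $h_{t(v)}$ outside $S$, and to $0$ on $S$. Then $z'$ is a
cocycle, and $z'_v=0$ whenever $v$ lies in some $M_i$. So $h+z'$ is a potential
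extending $g$. It is small on the chosen tokens. It is small on all other
tokens because the labels of pairs are small.
\end{proof}

\emph{Existence and uniqueness.} Let $\bB$ be a boundary of size at most
$\kappa$ and dimension $n\le m+1$. Each $B_s$ has $|s|\le m$ immediate
predecessors in $\bB$. By Lemma~\ref{l:pot} and induction on $|s|$, the $B_s$
have small potentials that agree on overlaps. Add a token with zero potential
for every base in $\un\bB$ that lacks one. This gives a completion.

Suppose now that $n\le m$, and that $N$ and $N'$ are completions of size at
most $\kappa$ with $N\cap N'=\un\bB$. By Lemma~\ref{l:pot}, the small potential
on $\un\bB$ extends to small potentials on $N$ and on $N'$. Take their union,
and again add tokens with zero potential where they are missing. This gives a
common extension. So $\K$ has $(\kappa,m+1)$-existence and
$(\kappa,m)$-uniqueness.

\emph{Two types with the same small restrictions.} Let $M$ have one point for
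each hyperplane, with that hyperplane as its domain, one token for each base,
and zero potential. Its size is $\kappa^{+m}$. For $\ell=0,1$, obtain $N_\ell$
from $M$ by adding a point $b$ with domain $\Omega$ and one token for each base
containing $b$. The new token over $\{b\}\cup v$ has constant potential $\ell$
if $v$ consists of $m-1$ hyperplanes fixing the coordinates $2,\dots,m$
respectively. All other tokens have potential $0$. Every set $w$ of $m+1$
points includes $m$ distinct hyperplanes, so $|D_w|\le1$. Thus all labels are
small and $N_\ell\in\K$. Put $q_\ell=\tp(b/M,N_\ell)$.

Let $M^-\prec M$ have size at most $\kappa$. Let $N_\ell^-\prec N_\ell$ consist
of $b$, the points of $M^-$, and all tokens over these points. Rename tokens so
that $N_0^-\cap N_1^-=M^-\cup\{b\}$. By Lemma~\ref{l:pot}, the zero potential
on $M^-$ extends to small potentials on $N_0^-$ and $N_1^-$. Their union
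defines a common extension. Hence $q_0\restriction M^-=q_1\restriction M^-$.

\emph{The two types differ.} Call a function $\Omega\to\F$ \emph{thin} if it
has the form $f_1+\dots+f_m$, where $f_i$ is small on every line in direction
$i$. The thin functions form a group.

The constant function $1$ is not thin. Indeed, given $f_1,\dots,f_m$, choose
coordinates $x_m,\dots,x_1$ in that order. Once $x_{i+1},\dots,x_m$ are chosen,
the support of $f_i$ contains at most $\kappa^{+(i-1)}$ tuples that end in
these coordinates. So we can choose $x_i<\kappa^{+i}$ such that $f_i$ vanishes
on all tuples ending in $x_i,\dots,x_m$. At the resulting $x$, every $f_i$
vanishes.

Now let $N\succ M$, and let $b\in N$ be a point with domain $\Omega$. Choose a
token for each base containing $b$. For $x\in\Omega$, let $w_x$ consist of $b$
and the $m$ hyperplanes through $x$, so that $D_{w_x}=\{x\}$. Let $\varphi(x)$
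be the value of the label of the frame over $w_x$ formed by the chosen tokens
and the token of $M$. The $m$ bases in $w_x$ that contain $b$ correspond to the
$m$ lines through $x$, and have these lines as their domains. So a different
choice of tokens changes $\varphi$ by a thin function. The class of $\varphi$
modulo thin functions is therefore preserved by embeddings over $M$, and it
depends only on $\tp(b/M,N)$. In $N_\ell$, the function $\varphi$ is constantly
$\ell$. Hence $q_0\ne q_1$, and Theorem~\ref{t:sharp}(b) is proved.

\begin{remark}
This class also fails amalgamation in $\kappa^{+m}$. In an amalgam of $N_0$ and
$N_1$ over $M$, the two copies $b_0,b_1$ of $b$ would have to be distinct. Fix
one token for each base, and add up the labels of the $m+2$ frames inside
$w_x\cup\{b_0,b_1\}$, where $w_x$ is formed with $b_0$. The sum at $x$ is $0$.
The frames containing both $b_0$ and $b_1$ contribute a thin function of $x$.
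So the functions $\varphi$ for $b_0$ and $b_1$ differ by a thin function, which
is false.
\end{remark}

The examples therefore leave the following question open.

\begin{question}
Suppose a cube notion has $(\mu,2)$-existence for every $\mu$, and
$(\chi^{+k},2)$-uniqueness for every $k<\omega$. Must $\K$ be $\chi$-tame?
\end{question}

\begin{thebibliography}{LRV2}

\bibitem[BKL]{BKL} J. T. Baldwin, M. Koerwien and M. C. Laskowski,
\emph{Disjoint amalgamation in locally finite AEC}, J. Symbolic Logic 82
(2017).

\bibitem[BK]{BK} J. T. Baldwin and A. Kolesnikov, \emph{Categoricity,
amalgamation, and tameness}, Israel J. Math. 170 (2009), 411--443.

\bibitem[Bo]{Bo} W. Boney, \emph{Computing the number of types of infinite
length}, Notre Dame J. Formal Logic 58 (2017).

\bibitem[GKK]{GKK} J. Goodrick, B. Kim and A. Kolesnikov,
\emph{Type-amalgamation properties and polygroupoids in stable theories},
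arXiv:1404.1525.

\bibitem[GK]{GK} R. Grossberg and A. S. Kolesnikov, \emph{Excellent abstract
elementary classes are tame}, arXiv:math/0509307.

\bibitem[GV1]{GV1} R. Grossberg and M. VanDieren, \emph{Galois-stability for
tame abstract elementary classes}, J. Math. Log. 6 (2006).

\bibitem[GV2]{GV2} R. Grossberg and M. VanDieren, \emph{Shelah's categoricity
conjecture from a successor for tame abstract elementary classes}, J. Symbolic
Logic 71 (2006), 553--568.

\bibitem[HS]{HS} B. Hart and S. Shelah, \emph{Categoricity over $P$ for first
order $T$ or categoricity for $\varphi\in L_{\omega_1\omega}$ can stop at
$\aleph_k$ while holding for $\aleph_0,\dots,\aleph_{k-1}$}, Israel J. Math. 70
(1990).

\bibitem[Hr]{Hr} E. Hrushovski, \emph{Groupoids, imaginaries and internal
covers}, arXiv:math/0603413.

\bibitem[Ku]{Ku} K. Kuratowski, \emph{Sur une caract\'erisation des alephs},
Fund. Math. 38 (1951).

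\bibitem[LRV1]{LRV1} M. Lieberman, J. Rosick\'y and S. Vasey, \emph{Forking
independence from the categorical point of view}, Adv. Math. 346 (2019).

\bibitem[LRV2]{LRV2} M. Lieberman, J. Rosick\'y and S. Vasey, \emph{Induced and
higher-dimensional stable independence}, arXiv:2011.13962.

\bibitem[OAI]{OAI} OpenAI, \emph{Eventual categoricity for abstract elementary
classes}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Sh87b]{Sh87b} S. Shelah, \emph{Classification theory for nonelementary
classes, I. The number of uncountable models of $\psi\in L_{\omega_1,\omega}$.
Part B}, Israel J. Math. 46 (1983).

\bibitem[Sh394]{Sh394} S. Shelah, \emph{Categoricity for abstract classes with
amalgamation}, Ann. Pure Appl. Logic 98 (1999).

\bibitem[Sh:c]{Shc} S. Shelah, \emph{Classification theory and the number of
nonisomorphic models}, second edition, North-Holland, 1990.

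\bibitem[Sh:h]{Shh} S. Shelah, \emph{Classification theory for abstract
elementary classes}, College Publications, 2009.

\bibitem[SV]{SV} S. Shelah and S. Vasey, \emph{Categoricity and
multidimensional diagrams}, J. Eur. Math. Soc. 26 (2024), 2301--2372.

\end{thebibliography}

\end{document}
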